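\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\free}{\mathop{\ast}\limits}

\begin{document}

\title[A short proof of Houdayer's theorem]{A short proof of Houdayer's theorem on free products and free Araki-Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Houdayer identified a class of free products of von Neumann algebras, including $(M_2(\C), \omega_\lambda) \ast (M_2(\C), \omega_\mu)$, with almost periodic free Araki-Woods factors. We give a short proof of his theorem. In a corner of the free product, the angle between two free projections generates a freely complemented copy of $L(\Z)$. The matricial model turns this single copy into an infinite free product, and absorption of $L(\Z)$ follows by reindexing. Neither amalgamated free products nor factoriality of centralizers are needed.
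\end{abstract}

\maketitle

\section{Introduction}

In \cite{dykema97}, Dykema showed that a free product of two nontrivial type ${\rm I}$ factors is a full factor of type ${\rm III}$ as soon as one of the two states is not a trace, and he asked when two such factors are isomorphic. In \cite{shlya97}, Shlyakhtenko constructed the free Araki-Woods factors and classified the almost periodic ones: there is exactly one, $(T_\Gamma, \varphi_\Gamma)$, for each nontrivial countable subgroup $\Gamma \subset \R^*_+$. He asked whether Dykema's factors belong to this list.

Houdayer \cite{houdayer07} answered both questions for a large family of free products. To state his result, let $\Sd(\phi)$ be the group generated by the eigenvalues of the modular operator of an almost periodic state $\phi$. For $\lambda, \beta \in \, ]0,1[$, let $\omega_\lambda$ be the state on $M_2(\C)$ whose values on the matrix units $(p_{ij})_{i,j \in \{0,1\}}$ are $\delta_{ij}\lambda^i/(1+\lambda)$, and let $\tau_\beta$ be the state on $\C^2$ with weights $\beta$ and $1-\beta$. A unital state-preserving embedding is called \emph{modular} when the modular group leaves its range invariant.

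\begin{theo}[Houdayer, Theorem 1.5 in \cite{houdayer07}]\label{main}
Let $\phi_1, \phi_2$ be faithful normal almost periodic states on von Neumann algebras $A_1, A_2$, and let $\Gamma$ be the group generated by $\Sd(\phi_1) \cup \Sd(\phi_2)$. Suppose that:
\begin{enumerate}
\item[(a)] $(A_i, \phi_i) \ast (L(\Z), \tau_\Z) \cong (T_{\Sd(\phi_i)}, \varphi_{\Sd(\phi_i)})$ for $i = 1, 2$;
\item[(b)] there are $\lambda, \beta \in \, ]0,1[$ with $\lambda/(1+\lambda) \leq \min\{\beta, 1-\beta\}$ and modular embeddings
$$(M_2(\C), \omega_\lambda) \hookrightarrow (A_1, \phi_1), \qquad (\C^2, \tau_\beta) \hookrightarrow (A_2, \phi_2).$$
\end{enumerate}
Then $(A_1, \phi_1) \ast (A_2, \phi_2) \cong (T_\Gamma, \varphi_\Gamma)$.
\end{theo}

When $\phi_2$ is a trace, $T_{\{1\}}$ in (a) may be any interpolated free group factor. Theorem \ref{main} follows at once from the next statement, which is a form of Theorem 4.3 in \cite{houdayer07}.

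\begin{theo}\label{absorption}
Let $\phi_1, \phi_2$ be any faithful normal states on $A_1, A_2$ for which {\rm (b)} holds. Then
$$(A_1, \phi_1) \ast (A_2, \phi_2) \cong (A_1, \phi_1) \ast (A_2, \phi_2) \ast (L(\Z), \tau_\Z).$$
\end{theo}

The proof in \cite{houdayer07} has two stages. The first identifies $M_2(\C) \ast \C^2$ with a free Araki-Woods factor. It uses a computation of $\ast$-distributions, an inductive proof of freeness, a second compression, and Shlyakhtenko's compression and absorption theorems. The second stage passes to $A_1 \ast A_2$ by two amalgamations, each of which requires a centralizer to be a factor. Hartglass and Nelson \cite{HNgraph, HN} later computed all nontracial free products of finite dimensional algebras by means of graph algebras, but they take Houdayer's results as an input. The recent absorption theorems of \cite{shlya26, ELN}, which grew out of the isomorphism of the free group factors \cite{openai}, concern traces and rest on approximation by automorphisms. We use none of these results.

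Our proof works in $M = A_1 \ast A_2$ from the start, so the second stage disappears. After conjugating $A_2$ by a suitable unitary, a single argument with reduced words splits $L(\Z)$ off a corner of $M$ (Proposition \ref{corner}). We never identify the complement. We only need it to contain one isometry which scales the state. The matricial model (Proposition \ref{model}) then gives
$$M \cong F \otimes (X \ast S) \qquad \mbox{and} \qquad M \ast L(\Z) \cong F \otimes (X \ast S \ast S),$$
where $F$ is a type ${\rm I}$ factor and $S$ is a free product in which every term is repeated infinitely often. Thus $S \ast S \cong S$, and Theorem \ref{absorption} follows. Apart from basic facts about modular groups and Fock spaces, the only result quoted in this argument is Voiculescu's description of two free projections. Shlyakhtenko's classification serves only to deduce Theorem \ref{main}.

Several ingredients come from earlier work. The corner, the angle operator and the isometry are those of Proposition 3.6 in \cite{houdayer07}, which treats $M_2(\C) \ast \C^2$. The regrouping of words in Lemma \ref{words} is Dykema's technique \cite{dykema93, dykema94}, and Proposition \ref{corner} is close in spirit to Theorem 1.2 of \cite{dykema93}. Unitary conjugation inside a smaller free product is also used in Section 4 of \cite{houdayer07} and Section 5 of \cite{shlya26}. Proposition \ref{model} is Shlyakhtenko's matricial model (Section 5 of \cite{shlya97}) with an algebra of coefficients, and we prove it by his freeness criterion \cite{shlya97, shlya98}. Our contribution is the direct splitting for arbitrary $A_1$ and $A_2$, together with the double use of the model, which replaces all the identifications.

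Section \ref{background} fixes conventions and states the results we quote. The corner is studied in Section \ref{study}, and both theorems are proved in Section \ref{proofmain}. Section \ref{remark}, which is not needed for these proofs, replaces $M_2(\C)$ by $M_n(\C)$.

\section{Conventions and Background}\label{background}

From now on, von Neumann algebras come with faithful normal states, which we often omit, and $\cong$ stands for a state-preserving isomorphism. Free products and tensor products carry the product states, and a corner carries the normalized restriction of the state. We write $X^\circ$ for the set of \emph{centered} elements of $X$, that is, the kernel of its state. We abbreviate $M_2 = (M_2(\C), \omega_\lambda)$, and $\B_\lambda$ denotes $B(\ell^2(\N))$ with the state $e_{ij} \mapsto \delta_{ij}(1-\lambda)\lambda^i$.

An element $v$ of $(M, \varphi)$ is a \emph{$\gamma$-eigenoperator} if $\sigma^\varphi_t(v) = \gamma^{it}v$ for all $t \in \R$, or equivalently if
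$$\varphi(vy) = \gamma\,\varphi(yv) \quad \mbox{for all } y \in M.$$
The $1$-eigenoperators form the centralizer $M^\varphi$. Modular embeddings intertwine the modular groups, so they preserve eigenoperators. This applies in particular to the inclusions $A_i \subset A_1 \ast A_2$.

\begin{lem}\label{split}
Let $(M, \varphi)$ be a von Neumann algebra.
\begin{enumerate}
\item If $F \subset M$ is a unital type ${\rm I}$ subfactor with matrix units $(e_{ij})$ consisting of eigenoperators, then $M \cong F \otimes e_{kk}Me_{kk}$ for every $k$.
\item If $M$ contains an isometry $v$ which is a $\lambda$-eigenoperator, $0 < \lambda < 1$, then $M \cong \B_\lambda \otimes X$ for some $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the isomorphism $e_{ij} \otimes y \mapsto e_{ik}ye_{kj}$. If $e_{ik}$ is a $\gamma_i$-eigenoperator, then $\varphi(e_{ik}ye_{kj}) = \delta_{ij}\gamma_i\varphi(y)$, so $\varphi$ is a product state.

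(2) We have $\varphi(v^nv^{*n}) = \lambda^n \to 0$. Hence the eigenoperators $e_{ij} = v^i(1 - vv^*)v^{*j}$, $i, j \in \N$, are matrix units with $\sum_i e_{ii} = 1$ and $\varphi(e_{ij}) = \delta_{ij}(1-\lambda)\lambda^i$. Apply (1).
\end{proof}

\begin{theo}[Voiculescu, \cite{voiculescu87}; see also \cite{dykema93}]\label{two}
Let $p, q$ be free projections in a tracial von Neumann algebra, with $0 < \tau(p) \leq \min\{\tau(q), 1 - \tau(q)\}$. There is a nonatomic measure $\nu$ on $[0, \pi/2]$ such that
$$W^*(p,q) = \C \oplus \big(M_2(\C) \otimes L^\infty([0,\pi/2], \nu)\big) \oplus \C,$$
where either scalar summand may be absent, and
$$p = 0 \oplus \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix} \oplus 0, \qquad
q = 1 \oplus \begin{pmatrix} \cos^2\theta & \cos\theta\sin\theta \\ \cos\theta\sin\theta & \sin^2\theta \end{pmatrix} \oplus 0.$$
\end{theo}

Next we recall the Fock space picture \cite{VDN, shlya97}. Let $\ell(\xi)$ be the left creation operators on the full Fock space $\mathcal{F}(H)$, equipped with the vacuum state. For orthonormal $\xi, \eta \in H$, the semicircular element $\ell(\xi) + \ell(\xi)^*$ generates a copy of $L(\Z)$. For $\gamma > 0$, the algebra generated by $\ell(\xi) + \sqrt{\gamma}\,\ell(\eta)^*$ is denoted by $T_\gamma$. Taking the adjoint gives $T_\gamma \cong T_{1/\gamma}$, and taking real and imaginary parts gives $T_1 \cong L(\Z) \ast L(\Z)$. If an orthonormal basis of $H$ is partitioned into singletons and pairs, and one such algebra is built on each block, then these algebras generate their free product, and $\mathcal{F}(H)$ is its GNS space.

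The following result plays no role in the proof of Theorem \ref{absorption}.

\begin{theo}[Shlyakhtenko, Theorem 6.4 and Corollary 5.5 in \cite{shlya97}]\label{class}
If a countable family $(\gamma_k)$ generates a nontrivial subgroup $\Gamma \subset \R^*_+$, then $\ast_k \, T_{\gamma_k} \cong T_\Gamma$. Moreover $T_\Gamma \ast L(\F_\infty) \cong T_\Gamma$.
\end{theo}

Since $L(\F_\infty) \ast L(\F_r) \cong L(\F_\infty)$ by \cite{dykema94}, we also have $T_\Gamma \ast L(\F_r) \cong T_\Gamma$ for $1 \leq r \leq \infty$.

\section{Study of a Corner of $A_1 \ast A_2$}\label{study}

In this section $(M, \varphi) = A_1 \ast A_2$ is an arbitrary free product, and $p \in A_1$, $q \in A_2$ are projections in the centralizer such that
$$0 < \varphi(p) \leq \min\{\varphi(q), 1 - \varphi(q)\}.$$

\begin{nota}\label{rotation}
Describe $N = W^*(p,q) \subset M^\varphi$ as in Theorem \ref{two}. Let $N_0 = \C \oplus M_2(\C) \oplus \C$ be the subalgebra of elements which do not depend on $\theta$, and put
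$$x = 0 \oplus \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix} \oplus 0 \in N_0, \qquad
w = 1 \oplus \begin{pmatrix} \cos\theta & \sin\theta \\ -\sin\theta & \cos\theta \end{pmatrix} \oplus 1 \in N.$$
Then $x^*x = p$ and $xx^* \leq 1 - p$, while $w$ is a unitary with $wqw^* \in N_0$. Moreover,
$$pN_0p = \C p, \qquad pNp \cong L(\Z), \qquad N = W^*(N_0, pNp).$$
Finally, set
$$M_0 = W^*(A_1, \, N_0, \, wA_2w^*).$$
\end{nota}

Our goal is the following splitting.

\begin{prop}\label{corner}
The algebras $pM_0p$ and $pNp$ are free and generate $pMp$. Hence $pMp \cong pM_0p \ast L(\Z)$.
\end{prop}

Put $B_1 = A_1$ and $B_2 = wA_2w^*$, and consider the two-dimensional algebras
$$D_1 = \C 1 + \C p \subset B_1 \cap N_0, \qquad D_2 = \C 1 + \C wqw^* \subset B_2 \cap N_0.$$
For an algebra $Y \supset D_i$, let $Y \ominus D_i = \{y \in Y : \varphi(dy) = 0 \mbox{ for all } d \in D_i\}$. This is a linear complement of $D_i$ in $Y$, and it is a $D_i$-bimodule because $D_i \subset M^\varphi$. Closures and continuity below refer to the $\sigma$-weak topology.

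\begin{df}
A \emph{reduced word} is a product $n_0a_1n_1 \cdots a_kn_k$ with $k \geq 1$, \emph{letters} $a_j \in B_{i_j} \ominus D_{i_j}$ and \emph{coefficients} $n_j \in N$, such that $n_j \in N \ominus D_{i_j}$ whenever $1 \leq j < k$ and $i_j = i_{j+1}$.
\end{df}

\begin{lem}\label{words}
The state $\varphi$ vanishes on reduced words.
\end{lem}

\begin{proof}
Write each letter from $B_2$ as $waw^*$ with $a \in A_2$, and move $w$ and $w^*$ into the adjacent coefficients. A coefficient $n$ between two such letters becomes $w^*nw$. Since $w \in M^\varphi$, the result is a reduced word for $(A_2, \C 1 + \C q)$ in place of $(B_2, D_2)$. So in this proof we may take $B_2 = A_2$ and $D_2 = \C 1 + \C q$.

The algebra $N$ is the closed span of $1$ and the alternating products in $p^\circ = p - \varphi(p)1$ and $q^\circ = q - \varphi(q)1$. The products which contain $q^\circ$ lie in $N \ominus D_1$ by freeness, and the remaining elements $1, p^\circ$ span $D_1$. Thus $N \ominus D_1$ is the closed span of the products containing $q^\circ$. Symmetrically, $N \ominus D_2$ is the closed span of those containing $p^\circ$.

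A word is linear and continuous in each coefficient separately. We may therefore assume that each $n_j$ is $1$ or an alternating product, that it contains $q^\circ$ if it stands between two letters from $A_1$, and that it contains $p^\circ$ if it stands between two letters from $A_2$. Now absorb into each letter from $A_1$ any adjacent $p^\circ$, and into each letter from $A_2$ any adjacent $q^\circ$. The letters stay in $A_i \ominus D_i \subset A_i^\circ$. The word has become a nonempty alternating product in $A_1^\circ$ and $A_2^\circ$, on which $\varphi$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{corner}$]
The algebra generated by $M_0$ and $pNp$ contains $N$, hence $w$, hence $A_2$. So it equals $M$. Compressing by $p$ a product of elements of $M_0$ and $pNp$ gives a product of elements of $pM_0p$ and $pNp$. These two algebras therefore generate $pMp$.

Let $\mathcal{W}$ be the closed span of the reduced words whose coefficients all lie in $N_0$. We claim that $M_0 = N_0 + \mathcal{W}$. As $N_0$ is finite dimensional, the right-hand side is closed. It suffices to see that it contains every product $n_0a_1n_1 \cdots a_kn_k$ with $n_j \in N_0$ and $a_j \in B_{i_j}$. Subtract from each $a_j$ its component in $D_{i_j}$, and do the same for $n_j$ when $i_j = i_{j+1}$. This leaves a reduced word. Since $D_i \subset B_i \cap N_0$, the difference is a sum of products of the same form with smaller $k$, and the claim follows by induction.

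We have $pN_0p = \C p$, and $\varphi$ vanishes on $\mathcal{W}$ by Lemma \ref{words}. The claim thus gives $(pM_0p)^\circ = p\mathcal{W}p \subset \mathcal{W}$. So freeness will follow if
\begin{equation}\label{alternating}
\varphi(b_0y_1b_1 \cdots y_mb_m) = 0
\end{equation}
whenever $m \geq 1$, $y_j \in \mathcal{W}$, $b_j \in pNp$, and $b_1, \dots, b_{m-1}$ are centered. By separate continuity, we may take each $y_j$ to be a reduced word with coefficients in $N_0$. Between the last letter of $y_j$ and the first letter of $y_{j+1}$ we then find a coefficient $nb_jn'$ with $n, n' \in N_0$. For every $d \in N_0$,
$$\varphi(d\,nb_jn') = \varphi\big((pn'dnp)\,b_j\big) = 0,$$
because $pn'dnp \in \C p$. Hence $nb_jn'$ lies in both $N \ominus D_1$ and $N \ominus D_2$. The product in (\ref{alternating}) is therefore a reduced word, and Lemma \ref{words} applies.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

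\begin{nota}
Let $I$ be a countable set and let $F = B(\ell^2(I))$, with the state $e_{ij} \mapsto \delta_{ij}\mu_i$. We put
$$S_F = \Big( \free_{i \in I} L(\Z) \Big) \ast \Big( \free_{\{i,j\}} T_{\mu_j/\mu_i} \Big),$$
where the second free product runs over the two-element subsets of $I$.
\end{nota}

\begin{prop}\label{model}
For every von Neumann algebra $(X, \chi)$,
$$(F \otimes X) \ast L(\Z) \cong F \otimes (X \ast S_F).$$
\end{prop}

\begin{proof}
Let $\ell_{ij}$ be the creation operators of the standard basis of $H = \ell^2(I \times I)$. The operators
$$s_{ij} = \sqrt{\mu_i}\,\ell_{ij} + \sqrt{\mu_j}\,\ell_{ji}^* = s_{ji}^*$$
generate $S_F$ on $\mathcal{F}(H)$. Let $X$ and $B(\mathcal{F}(H))$ act on the Hilbert space free product $(K, \Omega)$ of $L^2(X)$ and $\mathcal{F}(H)$, which is the GNS space of $X \ast S_F$. For $a \in X$,
\begin{equation}\label{small}
\ell_{ij}^*\,a\,\ell_{kl} = \delta_{ik}\delta_{jl}\,\chi(a)1, \qquad \ell_{ij}^*\,a\,\Omega = 0.
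\end{equation}
This is clear for $a = 1$. A centered $a$ maps both $\Omega$ and the range of $\ell_{kl}$ into the closed span of the tensors which begin in $L^2(X) \ominus \C 1$, and $\ell_{ij}^*$ kills those tensors.

On $L^2(F) \otimes K$, let $\omega$ be the vector state of $\zeta = 1 \otimes \Omega$, and put
$$V = \sum_{i,j} \sqrt{\mu_i}\; e_{ij} \otimes \ell_{ij}.$$
The columns of $V$ are partial isometries with initial projections $e_{jj} \otimes 1$ and orthogonal ranges, so $V$ is an isometry. Let $y = (y_{ik}) \in F \otimes X$. By (\ref{small}), the $(j,l)$ entry of $V^*yV$ is $\sum_{i,k} \sqrt{\mu_i\mu_k}\,\ell_{ij}^*y_{ik}\ell_{kl} = \delta_{jl}\sum_i \mu_i\chi(y_{ii})$, and $V^*$ vanishes on $L^2(F) \otimes \overline{X\Omega}$. Thus
\begin{equation}\label{big}
V^*yV = \omega(y)1, \qquad V^*y\zeta = 0.
\end{equation}

In particular $\omega(V^mV^{*n}) = 0$ when $m + n > 0$. So $V$ has the $\ast$-distribution of a creation operator, and these monomials span the centered polynomials in $V, V^*$. Let $W$ be an alternating product of such monomials and of elements of $(F \otimes X)^\circ$, with at least one monomial. If some $V^*$ stands to the left of some $V$, then $W$ contains a factor $V^*yV$ with $y$ centered, so $W = 0$. Otherwise, either the rightmost of the symbols $V, V^*$ is $V^*$ and $W\zeta = 0$, or the leftmost is $V$ and $W^*\zeta = 0$. In all cases $\omega(W) = 0$.

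Hence $s = V + V^* = \sum_{i,j} e_{ij} \otimes s_{ij}$ is semicircular and free from $F \otimes X$. Together with $F \otimes X$ it generates $F \otimes (X \ast S_F)$, on which $\omega$ is the faithful product state.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{absorption}$]
Let $M = A_1 \ast A_2$. Let $p = p_{11} \in M_2 \subset A_1$, and let $q \in \C^2 \subset A_2$ be a projection of weight $\beta$. By (b), Section \ref{study} applies to $p$ and $q$. With $x$ as in Notation \ref{rotation}, put
$$v = p_{10}\,x \in pM_0p.$$
Then $v^*v = x^*(1-p)x = p$. Also $v$ is a $\lambda$-eigenoperator, since $p_{10}$ is one and $x \in M^\varphi$. By Lemma \ref{split}(2), $pM_0p \cong \B_\lambda \otimes X$ for some $X$.

Let $S$ be the free product of countably infinitely many copies of each of
$$L(\Z), \ T_\lambda, \ T_{\lambda^2}, \ T_{\lambda^3}, \ \dots$$
Reindexing gives $S \ast S \cong S$. Put $F = M_2 \otimes \B_\lambda$. For both $\B_\lambda$ and $F$, the ratios $\mu_j/\mu_i$ lie in $\lambda^\Z$ and take each value in $\lambda^\Z$ infinitely often. Hence $S_{\B_\lambda} \cong S_F \cong S$. Lemma \ref{split}(1), Proposition \ref{corner} and Proposition \ref{model} now give, in this order,
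$$M \cong M_2 \otimes pMp \cong M_2 \otimes \big((\B_\lambda \otimes X) \ast L(\Z)\big) \cong F \otimes (X \ast S).$$
Applying Proposition \ref{model} once more, to $F$ and $X \ast S$, we obtain
\[
M \ast L(\Z) \cong F \otimes (X \ast S \ast S) \cong F \otimes (X \ast S) \cong M. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The group $\Sd(\phi_1)$ contains $\lambda$, so it is nontrivial. Use Theorem \ref{absorption} twice, then (a), then Theorem \ref{class} (with the sentence following it if $\phi_2$ is a trace):
\[
A_1 \ast A_2 \cong \big(A_1 \ast L(\Z)\big) \ast \big(A_2 \ast L(\Z)\big) \cong T_{\Sd(\phi_1)} \ast T_{\Sd(\phi_2)} \cong T_\Gamma. \qedhere
\]
\end{proof}

\begin{exam}
Condition (a) holds for $M_2$ and $\B_\lambda$ by \cite{shlya97}, and for the hyperfinite ${\rm II_1}$ factor $\mathcal{R}$ by \cite{dykema93}. This gives the three examples singled out in \cite{houdayer07}. For $(M_2(\C), \omega_\lambda) \ast (M_2(\C), \omega_\mu)$ with $\lambda \leq \mu$, take $\beta = \mu/(1+\mu)$. For $M_2 \ast \mathcal{R}$ and $\B_\lambda \ast \mathcal{R}$, take $\beta = 1/2$ and note that $\B_\lambda \cong M_2 \otimes \B_{\lambda^2}$.
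\end{exam}

\section{Remark}\label{remark}

Theorem 4.3 of \cite{houdayer07} is stated with $T_\lambda$ instead of $L(\Z)$, and the same proof gives this form. In Proposition \ref{model}, double $H$ and build a second isometry $V'$ from the new creation operators $\ell'_{ij}$. It satisfies (\ref{big}), and $V^*yV' = 0$ for $y \in F \otimes X$. As before, $(V, V')$ is distributed as a pair of orthogonal creation operators and is $\ast$-free from $F \otimes X$. The entries of $V + \sqrt{\lambda}\,V'^*$ are $\sqrt{\mu_i}\,\ell_{ij} + \sqrt{\lambda\mu_j}\,(\ell'_{ji})^*$, so
$$(F \otimes X) \ast T_\lambda \cong F \otimes \Big( X \ast \free_{(i,j) \in I \times I} T_{\lambda\mu_j/\mu_i} \Big).$$
For $F = \B_\lambda$ or $F = M_2 \otimes \B_\lambda$, the free product over $I \times I$ is again $S$. In both cases, $F \otimes (X \ast S)$ therefore freely absorbs $T_\lambda$.

Section 5 of \cite{houdayer07} leaves open the case of larger matrix algebras, for lack of an analogue of Theorem \ref{two}. The question was settled in \cite{HN}. In our approach no such analogue is needed. Indeed, \emph{Theorems $\ref{main}$ and $\ref{absorption}$ remain true if, in {\rm (b)}, $M_2$ is replaced by $M_n(\C)$ with a nontracial state whose weights $\mu_1 \leq \dots \leq \mu_n$ satisfy $\mu_1 \leq \min\{\beta, 1-\beta\}$.}

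To see this, apply Section \ref{study} to $p = e_{11}$, and put $r = 1 - p$. The centered elements of $rA_1r$ and $rNr$ lie in $A_1 \ominus D_1$ and $N \ominus D_1$ respectively, so these two algebras are free in $rMr$ by Lemma \ref{words}. Fix $i$ with $\lambda = \mu_1/\mu_i < 1$. The projections $xx^*$ and $r - e_{ii}$ are free in $rMr$, and their weights add up to less than $\varphi(r)$. By Theorem \ref{two}, their intersection is zero. Hence $e_{1i}x$ has right support $p$, and its polar part is an isometry in $pM_0p$ which is a $\lambda$-eigenoperator. As in Section \ref{proofmain}, we get $pMp \cong \B_\lambda \otimes (X \ast S)$, so $pMp$ freely absorbs $T_{\mu_1/\mu_i}$. By Theorem \ref{class}, $S_{M_n(\C)}$ is isomorphic to the free product of these finitely many algebras $T_{\mu_1/\mu_i}$. Lemma \ref{split}(1) and Proposition \ref{model} then yield
$$M \ast L(\Z) \cong M_n(\C) \otimes \big(pMp \ast S_{M_n(\C)}\big) \cong M_n(\C) \otimes pMp \cong M,$$
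and the deduction of Theorem \ref{main} is unchanged.

\end{document}
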